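\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Da}{\Delta_\alpha}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp inviscid damping and enhanced dissipation of mixing layers without spectral localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Euler and Navier--Stokes equations on $\TT\times\RR$, linearized about a bounded increasing shear flow $U$. At every wave number for which the Euler operator has no eigenvalue, we prove inviscid damping and enhanced dissipation of the full solution, with no spectral cutoff and no viscous remainder. If $U''/U'$ has limits at infinity, the estimates are uniform in the viscosity for all times, and we find the exact range of decay rates. For exponential tails this range is bounded, so that enhanced dissipation is only algebraic. We also show that uniform stability can fail when $U''/U'$ has no limit.
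\end{abstract}

\maketitle

\section{Introduction}

Let $U_s=(U(y),0)$ be a shear flow on $\TT\times\RR$. This paper deals with the decay in time of solutions to
\begin{equation}\label{NS}
\partial_tv+(U_s\cdot\nabla)v+(v\cdot\nabla)U_s+\nabla p=\nu\Delta v,\qquad\nabla\cdot v=0 .
\end{equation}
This is the linearized Euler system if $\nu=0$. If $\nu>0$ it is the linearized Navier--Stokes system, the profile being kept stationary by a small force. We write $\omega=\partial_xv^2-\partial_yv^1$, and a subscript $\alpha\in\ZZ^*$ denotes a Fourier coefficient in $x$.

\bigskip

For $U=y$, the computations of Kelvin and Orr show that $v^1_\alpha$ and $v^2_\alpha$ decay like $t^{-1}$ and $t^{-2}$, uniformly in $\nu$, and that $\omega_\alpha$ is dissipated once $\nu\alpha^2t^3\gg1$. Nonlinear versions are proved in \cite{BM,BMV}. Linear inviscid damping was extended to other shear flows in \cite{Z,WZZ1,WZZ2} and to vortices in \cite{BCV,IJ}. Estimates uniform in $\nu$ are known for monotone flows with $U'$ bounded below \cite{Jia,CWZ} and for periodic flows with nondegenerate critical points \cite{BCJ}.

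In a mixing layer, $U$ increases between two finite limits $U_\pm$, and the shear vanishes at infinity. Grenier, Nguyen, Rousset and Soffer \cite{GNRS} studied a class of such flows for which the Euler operator is conjugate to a self-adjoint operator $H$. After applying a cutoff $g(H)$ supported away from $U_\pm$, they showed that the symmetrized vorticity decays like $t^{-k}$ from $H^k$ to $H^{-k}$, for every $k$. Their viscous estimates carry the same cutoff and an additive remainder $(\nu t)^{1/2}e^{M\nu t}$, which exceeds $t^{-2}$ as soon as $t\ge\nu^{-1/5}$.

For $\nu=0$ and $U=\tanh y$, Ren and Zhang \cite{RZ} obtained the rates $t^{-1}$ and $t^{-2}$ without cutoff when $|\alpha|\ge2$, with the weights $1/U'$ and $1/(U')^2$ on the data. They also analyze the embedded eigenvalue at $|\alpha|=1$, and report a result of Ren for $\tanh(y/L)$, $L>1$. Weighted inviscid estimates for other degenerate flows appear in \cite{CZZ}. The lack of a description of the full viscous solution for mixing layers is pointed out in \cite{Jia}.

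\bigskip

We assume throughout that $U$ is smooth and bounded, and that
\begin{gather}
U'>0,\qquad|U^{(j)}|\le C_jU'\quad\text{for all }j\ge2,\tag{\bf A1}\\
|U'''|\le C|U''|+o(U')\quad\text{as }|y|\to\infty.\tag{\bf A2}
\end{gather}
We say that $U$ has \emph{regular tails} if $U''/U'$ has a limit at $+\infty$ and at $-\infty$. In that case {\bf(A2)} follows from {\bf(A1)}, since $(U''/U')'\to0$ by interpolation. We set
\begin{equation}\label{salpha}
\kappa=\limsup_{|y|\to\infty}\frac{|U''|}{U'},\qquad s_\alpha=1+\sqrt{1+\frac{\alpha^2}{\kappa^2}}\in(2,\infty].
\end{equation}
All the flows of \cite{GNRS} satisfy {\bf(A1)}--{\bf(A2)}, and their two model families have regular tails. For $U=\tanh(y/L)$ we have $s_\alpha=1+\sqrt{1+\alpha^2L^2/4}$. For $U'=(1+y^2/L^2)^{-n}$ we have $s_\alpha=\infty$.

\bigskip

Our purpose is to remove the cutoff, the remainder and the self-adjoint structure from the results of \cite{GNRS}. For data weighted by $(U')^{-p-q}$, we obtain the decay $\langle\alpha t\rangle^{-p}\langle\nu\alpha^2t^3\rangle^{-q/2}$ whenever $p+q<s_\alpha$. For regular tails this holds uniformly for all times, and it is false when $p+q\ge s_\alpha$. For general tails it holds up to a factor $e^{M\nu t}$, and we show that such a factor cannot be avoided.

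The proof uses several known tools. We differentiate the resolvent along a variant of the good derivative of \cite{WZZ1}, prove a limiting absorption principle by compactness as in \cite{WZZ2,Jia}, and use Kato's smoothing argument \cite{Kato}. The main new step is a comparison of the Orr--Sommerfeld operator with a positive Schr\"odinger operator, which remains valid up to the edges $U_\pm$, where viscosity is no longer a small perturbation. The resulting exponent $s_\alpha$ is analogous to the exponent $\sqrt{\alpha^2+8}$ of inviscid vortices \cite{IJ}.

\bigskip

Sections \ref{inv} and \ref{visc} contain the statements. The decay estimates are proved in Section \ref{decay} and their optimality in Section \ref{opt}. Section \ref{tech} collects the technical lemmas.

We write $\|\cdot\|$ for the norm of $L^2(\RR)$, $(f,g)=\int fg\,dy$ for the \emph{bilinear} pairing, $\langle t\rangle=(1+t^2)^{1/2}$, $\nabla_\alpha=(\partial_y,i\alpha)$ and $\Da=\partial_y^2-\alpha^2$. Sobolev norms do not depend on $\alpha$, and $0\in\NN$.

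\section{Inviscid damping}\label{inv}

\subsection{Vorticity form and stable wave numbers}
The vorticity solves
\begin{equation}\label{vort}
\partial_t\omega_\alpha+i\alpha L_0\omega_\alpha=\nu\Da\omega_\alpha,\qquad L_0=U-U''\Da^{-1}.
\end{equation}
We call $\alpha\in\ZZ^*$ \emph{stable} if $L_0$ has no eigenvalue, real or not, on $L^2(\RR)$. The next lemma, whose second part is essentially \cite[Lemma 2.2]{GNRS}, is proved in Section \ref{tech}.

\begin{lem}\label{class}
Let $U$ be smooth and bounded, with $U'>0$ and $U''=-m^2U$ for a bounded function $m>0$.
\begin{enumerate}
\item[(i)] If $|m^{(j)}|\le C_jm$ for all $j$, then {\bf(A1)}--{\bf(A2)} hold.
\item[(ii)] If {\bf(A1)} holds and $\inf\sigma(-\partial_y^2-m^2)>-\alpha^2$, then $\alpha$ is stable.
\end{enumerate}
\end{lem}

In particular, every $\alpha\in\ZZ^*$ is stable under the hypotheses of \cite{GNRS}.

\subsection{Main inviscid result}

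\begin{theorem}\label{thinv}
Assume {\bf(A1)}--{\bf(A2)} and let $\nu=0$. For $k\in\NN$ and $0\le p\le k$, there is $C$ such that
\begin{equation}\label{estinv}
\|\omega_\alpha(t)\|_{H^{-k}}\le C\langle\alpha t\rangle^{-p}\,\|(U')^{-p}\omega_\alpha(0)\|_{H^k}
\end{equation}
for all $t\ge0$ and all stable $\alpha$ with $p<s_\alpha$. If $U$ has regular tails, $\alpha$ is stable and $p\ge s_\alpha$, then \eqref{estinv} is false.
\end{theorem}

This is the case $\nu=0$ of Theorems \ref{main} and \ref{sharp} below. Thus the arbitrarily fast decay of \cite{GNRS} survives the removal of the cutoff for algebraic tails, but not for $\tanh(y/L)$.

Stability is necessary. Indeed, \eqref{estinv} with $p=k=0$ and with $p=k=1$ implies that every $L^2$ solution tends to zero in $H^{-1}$, while the eigenvalues of $L_0$ are symmetric with respect to the real axis.

\section{Uniform mixing and enhanced dissipation}\label{visc}

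The main result of the paper is the following.

\begin{theorem}\label{main}
Assume {\bf(A1)}--{\bf(A2)}. There are $\gamma,\nu_0>0$ with the following property. For $k\in\NN$, $0\le p\le k$ and $q\ge0$, there is $C$ such that the solutions of \eqref{vort} satisfy
\begin{equation}\label{est}
\|\omega_\alpha(t)\|_{H^{-k}}\le\frac{C\,e^{-(\alpha^2-\gamma)\nu t}}{\langle\alpha t\rangle^{p}\,\langle\nu\alpha^2t^3\rangle^{q/2}}\,\|(U')^{-p-q}\omega_\alpha(0)\|_{H^k}
\end{equation}
for all $t\ge0$, all $\nu\in[0,\nu_0]$ and all stable $\alpha$ with $p+q<s_\alpha$. More precisely:
\begin{enumerate}
\item[(i)] one can take $\nu_0=1$ if $\gamma$ is large enough;
\item[(ii)] if $U$ has regular tails, one can take any $\gamma>0$, with $\nu_0$ depending on $\gamma$.
\end{enumerate}
\end{theorem}

Since $s_\alpha>2$, $\|v^1_\alpha\|\le\|\omega_\alpha\|_{H^{-1}}$ and $\|v^2_\alpha\|\le|\alpha|\|\omega_\alpha\|_{H^{-2}}$, the Orr rates are always within reach.

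\begin{cor}
If $U$ satisfies {\bf(A1)} and has regular tails, then, uniformly in $t\ge0$, in small $\nu\ge0$ and in stable $\alpha$,
$$
\|v^1_\alpha(t)\|\lesssim\frac{e^{-\nu\alpha^2t/2}}{\langle\alpha t\rangle}\Big\|\frac{\omega_\alpha(0)}{U'}\Big\|_{H^1},\qquad
\|v^2_\alpha(t)\|\lesssim\frac{|\alpha|e^{-\nu\alpha^2t/2}}{\langle\alpha t\rangle^2}\Big\|\frac{\omega_\alpha(0)}{(U')^2}\Big\|_{H^2},
$$
$$
\|\omega_\alpha(t)\|\lesssim\frac{e^{-\nu\alpha^2t/2}}{\langle\nu\alpha^2t^3\rangle}\Big\|\frac{\omega_\alpha(0)}{(U')^2}\Big\| .
$$
\end{cor}

The range of exponents is exact, endpoint included.

\begin{theorem}\label{sharp}
Let $U$ satisfy {\bf(A1)} and have regular tails with $\kappa>0$, and let $\alpha$ be stable. Let $k\in\NN$, $p,q\ge0$ and $\gamma,\nu_0>0$.
\begin{enumerate}
\item[(i)] If $p+q\ge s_\alpha$, there is no $C$ such that \eqref{est} holds for all $t\ge0$, $\nu\in[0,\nu_0]$ and $\omega_\alpha(0)\in C_c^\infty$.
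\item[(ii)] There is a single datum in $C_c^\infty$ for which no such $C$ exists, whenever $p+q>s_\alpha$.
\end{enumerate}
If $q=0$, the failure occurs at $\nu=0$.
\end{theorem}

In particular, the dissipation of $\tanh(y/L)$ at the time scale $\nu^{-1/3}$ is algebraic and not exponential, even for compactly supported data. Our last result shows that part (ii) of Theorem \ref{main} is false without an assumption on the tails.

\begin{theorem}\label{counter}
There are $M>0$ and an odd profile $U$, concave on $(0,\infty)$ and satisfying {\bf(A1)}--{\bf(A2)}, such that every $\alpha\in\ZZ^*$ is stable, but the bound
$$\|\omega_1(t)\|\le Ce^{M\nu t}\|\omega_1(0)\|,\qquad t\ge0,\quad0<\nu\le\nu_0,$$
fails for all $C,\nu_0>0$.
\end{theorem}

The proof places Tollmien--Schlichting waves \cite{GGN} in the tails, an abrupt drop of $U'$ playing the role of a wall. This differs from the instability without boundaries of \cite{LZ}, which is caused by the diffusion of the profile.

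\section{Proof of the decay estimates}\label{decay}

\subsection{Scales and norms}
By complex conjugation we may take $\alpha\ge1$. With $\eps=\nu/\alpha$ and $L_\eps=L_0+i\eps\partial_y^2$, we have
\begin{equation}\label{scale}
\omega_\alpha(t)=e^{-\nu\alpha^2t}e^{-i\alpha tL_\eps}\omega_\alpha(0).
\end{equation}
Fix $\gamma>0$. Let $\eps>0$ and $c=\xi+i\lambda$ with $\xi\in\RR$ and $\lambda\ge\gamma\eps$. Implicit constants may depend on $\gamma$, but not on $\alpha,\eps,c$. We set
$$
h=U',\quad u=U-\xi,\quad\rho=(u^2+\lambda^2+h^2)^{1/2},\quad d=\inf_y\rho,\quad\delta=\lambda+\eps^{1/3}\rho^{2/3},\quad T=U-c+i\eps\partial_y^2 .
$$
The functions $h,\rho,\delta$ have bounded logarithmic derivatives. At bounded distance from $j\in\ZZ$ they are therefore comparable to their values $h_j,\rho_j,\delta_j$ at $j$. We write $I_j=[j-1,j+1]$. Distinguishing $|y-z|\le1$ from $|y-z|\ge1$, we get
\begin{equation}\label{geo}
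h(y)\lesssim h(z)+|U(y)-U(z)|.
\end{equation}
Hence $h\lesssim|u|+d$, and
\begin{equation}\label{sizes}
\rho\approx|u|+d,\qquad\eps\lesssim\lambda\le d,\qquad\lambda\le\delta\lesssim\rho,\qquad\eps\rho^2\le\delta^3 .
\end{equation}

On $H^1$ we use the norms
$$
\|\omega\|_E^2=\|\delta^{1/2}\omega\|^2+\eps\|\omega'\|^2,\qquad\|\omega\|_X^2=\|\omega\|_E^2+\|\rho^{1/2}\omega\|_{H^{-3/4}}^2,
$$
and on $H^{-1}$ the dual norms $E^*$ and $Y=X^*$. By the Hahn--Banach theorem,
\begin{equation}\label{Y}
\|F\|_Y\approx\inf\big\{\|F_1\|_{E^*}+\|\rho^{-1/2}F_2\|_{H^{3/4}}:\ F=F_1+F_2\big\}.
\end{equation}
Bounded Lipschitz functions are multipliers for all these norms.

Let $S^m$ be the class of functions of $(y,\xi)$ with $|\partial_y^l\partial_\xi^na|\lesssim\rho^{m-n}$ for all $l,n$. Thus $u,\lambda,h,U'',\rho\in S^1$. Let $\mathcal Q^m$ be the class of differential operators in $y$ of order at most two with coefficients in $S^m$. If $a\in S^m$, $Q\in\mathcal Q^m$ and $|w'|\lesssim w$, then
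\begin{equation}\label{maps}
\begin{gathered}
\|\eps wQ\omega\|_Y\lesssim\|w\rho^m\omega\|_X,\qquad\|\delta\omega\|_Y\le\|\omega\|_X,\\
\|wa\phi\|_Y\lesssim\|w\rho^{m-1/2}\phi\|_{H^1},\qquad\|wQ\phi\|_{H^{-1}}\lesssim\|w\rho^m\phi\|_{H^1}.
\end{gathered}
\end{equation}
We introduce $D=\partial_\xi+b\partial_y$, with $b=h/\rho^2\in S^{-1}$. Then $D(U-c)=-a_0(U-c)$, where $a_0=(U-\bar c)/\rho^2\in S^{-1}$. Consequently
\begin{equation}\label{comm}
TD=(D+a_0)T+\eps Q_0\ \text{ with }Q_0\in\mathcal Q^{-1},\qquad DS^m\subset S^{m-1},\qquad[D,\mathcal Q^m]\subset\mathcal Q^{m-1}.
\end{equation}

A \emph{weight of order $\sigma$} is a function $w=\rho^\sigma e^{\varphi}$, where $\varphi$ is real, bounded and Lipschitz, with $|\varphi'|\le\eta$. The small number $\eta>0$ will be decreased finitely many times, and no constant depends on $\sup|\varphi|$. For fixed $c$, a weight is bounded above and below, so it changes the norms but not the spaces.

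The operator $T:H^1\to H^{-1}$ is invertible by the Lax--Milgram theorem, and symmetric for the pairing $(\cdot,\cdot)$. The next two lemmas are proved in Section \ref{tech}. Their constants depend on $U$ only through the $C_j$ in {\bf(A1)}.

\begin{lem}\label{airy}
For weights $w$ of bounded order, $\|wT^{-1}F\|_X\lesssim\|wF\|_Y$.
\end{lem}

\begin{lem}\label{smooth}
Let $f\in L^2$ be supported in $I_j$. Set $K_f(\xi)=\rho_j^{1/2}\|T^{-1}f\|_X$ and $J_j=U([j-3,j+3])$. For $a\in S^0$ and weights $w$ of bounded order,
$$
\|wT^{-1}(af)\|_X\lesssim w(j)\rho_j^{-1/2}K_f,\qquad\sup_{\xi\notin J_j}K_f\lesssim\|f\|,\qquad\int_{J_j}K_f^2\,d\xi\lesssim h_j\|f\|^2 .
$$
\end{lem}

\subsection{Comparison with a positive operator}
Let $r=(u^2+d^2)^{1/2}\approx\rho$. We compare the two operators from $H^1$ to $H^{-1}$
$$P=-\Da+T^{-1}U'',\qquad P_0=-\Da+r''/r .$$
The functions $\beta=r'/r$ and $r''/r=uU''/r^2+d^2h^2/r^4$ are bounded. Hence
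\begin{equation}\label{coer}
(P_0\phi,\bar\phi)=\|\phi'-\beta\phi\|^2+\alpha^2\|\phi\|^2\gtrsim\|\nabla_\alpha\phi\|^2 .
\end{equation}
The exponent $s_\alpha$ comes from the following lemma.

\begin{lem}\label{agmon}
Let $\sigma_0\ge1$ and let $\eta$ be small enough. For all $\alpha$ with $s_\alpha>1+\sigma_0$ and all weights of order $|\sigma|\le\sigma_0$, we have $\|wP_0^{-1}F\|_{H^1}\lesssim\|wF\|_{H^{-1}}$.
\end{lem}

\begin{proof}
A function with $\phi'/\phi=\beta+\alpha\zeta$ solves $P_0\phi=0$ if $\zeta'=\alpha(1-\zeta^2)-2\beta\zeta$. For a large $C$ independent of $\alpha$, the interval $[1/C,C]$ is forward invariant for this equation, and $[-C,-1/C]$ is backward invariant. By compactness there are global solutions $\zeta_1,\zeta_2$ with values in these two intervals. Let $\phi_1,\phi_2>0$ be the corresponding functions. With $\theta=\frac\alpha2(\zeta^{-1}-\zeta)$, the equation gives
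$$
\beta=\theta-\tfrac12(\log|\zeta|)',\qquad\phi'/\phi=\operatorname{sgn}(\zeta)\sqrt{\alpha^2+\theta^2}-\tfrac12(\log|\zeta|)' .
$$
So $\phi_1$ decays at $-\infty$ and $\phi_2$ at $+\infty$. For $z<y$, set $\ell=y-z$ and $B=|\log(\rho(y)/\rho(z))|$. Then $|\int_z^y\theta|=B+O(1)$. By Minkowski's inequality, the Green function of $P_0$ satisfies
\begin{equation}\label{green}
0<G(y,z)=\frac{\phi_1(z)}{\alpha(\zeta_1-\zeta_2)(y)\,\phi_1(y)}\lesssim\exp\Big(-\sqrt{\alpha^2\ell^2+B^2}\Big).
\end{equation}

Choose $\kappa'>\kappa$ such that $(\sigma_0^2-1)\kappa'^2<\alpha^2$ for the smallest admissible $\alpha$. We have $h(y)\lesssim e^{\kappa'|y-z|}h(z)$ for all $y,z$, and by integration the same holds for $\rho$. Thus $B\le\kappa'\ell+C$. Since $\sqrt{\alpha^2+\tau^2}-\sigma_0\tau\ge2\eta$ on $[0,\kappa']$ for small $\eta$, we get $G\lesssim e^{-\sigma_0B-2\eta\ell}$. By Schur's test, $P_w=wP_0w^{-1}$ has a uniformly bounded inverse on $L^2$. Finally, for a large constant $N$, the operator $Z=(P_w+N)^{-1}$ is uniformly bounded from $H^{-1}$ to $H^1$ by coercivity, and $P_w^{-1}=Z+NZ^2+N^2ZP_w^{-1}Z$.
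\end{proof}

\begin{lem}\label{diff}
Let $W=d^{1/2}h\rho^{-3/2}$. Then $W\le(d/\rho)^{1/2}$, $\int W\,dy\lesssim1$, and for weights of bounded order
$$\|w(P-P_0)\phi\|_{H^{-3/4}}\lesssim\|wW\phi\|_{H^1}.$$
\end{lem}

\begin{proof}
We have $\int W\,dy\lesssim\int d^{1/2}(|u|+d)^{-3/2}du\lesssim1$. Set $F=uU''\phi/r^2$. Computing $TF$, we find
$$
(P-P_0)\phi=T^{-1}\big(d^2r^{-2}U''\phi+i\lambda F-i\eps F''\big)-d^2h^2r^{-4}\phi .
$$
We apply Lemma \ref{airy} with the weight $w\rho^{-1/2}$. By \eqref{Y}, the terms without $F''$ contribute at most $C\|wdh\rho^{-2}\phi\|_{H^1}$. The remaining one contributes
$\|\eps w\rho^{-1/2}F''\|_{E^*}\lesssim\eps^{1/2}\|w\rho^{-1/2}F\|_{H^1}\lesssim\|wW\phi\|_{H^1}$, because $\eps\lesssim d$.
\end{proof}

\subsection{Limiting absorption up to the edges}

\begin{prop}\label{lap}
The operator $P$ is invertible, with $\|P^{-1}\|_{H^{-1}\to H^1}\lesssim1$ for all stable $\alpha$ and all $\lambda\ge\gamma\eps$, in each of the following cases:
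\begin{enumerate}
\item[(i)] $\gamma$ is large enough and $\eps>0$ is arbitrary;
\item[(ii)] $U$ has regular tails, $\gamma>0$ is arbitrary and $0<\eps\le\nu_0(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $U''\to0$ at infinity, $P$ is a compact perturbation of $-\Da$, and an a priori estimate suffices. By \eqref{coer} and Lemma \ref{diff},
\begin{equation}\label{gard}
\|\nabla_\alpha\phi\|^2\lesssim\|P\phi\|_{H^{-1}}\|\phi\|_{H^1}+\|W\phi\|_{H^1}\|\phi\|_{H^{3/4}} .
\end{equation}
As $\|\phi\|_{H^{3/4}}\le\alpha^{-1/4}\|\nabla_\alpha\phi\|$, this settles all large $\alpha$, with a threshold independent of $\gamma\ge1$. We may therefore fix $\alpha$ and argue by contradiction. We obtain $\eps_n,c_n,\phi_n$ with $\|\phi_n\|_{H^1}=1$ and $\|P\phi_n\|_{H^{-1}}\to0$. In case (i), $\eps_n/\lambda_n\to0$. In case (ii), $\eps_n\to0$.

\emph{Step 1: the limit equation.} Since $\sum_jW(j)\lesssim1$, \eqref{gard} gives
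$$1\lesssim\|W\phi_n\|^2_{H^1}\lesssim\sup_jW(j)\|\phi_n\|^2_{H^1(I_j)} .$$
Thus there is $j_n$ with $W(j_n)\gtrsim1$ and $\|\phi_n\|_{H^1(I_{j_n})}\gtrsim1$. As $W\le h/\rho$, we have $\rho(j_n)\approx h(j_n)$. We translate $j_n$ to the origin and divide $U-c_n$ and $\eps_n$ by $h(j_n)$. This preserves $P$ and the constants $C_j$. After this normalization $\rho\approx1$ on compact sets. Along a subsequence, $u\to V$ in $C^\infty_{loc}$, $\lambda_n\to\lambda\ge0$ and $\eps_n\to\eps\ge0$, where $V$ satisfies {\bf(A1)} but may be unbounded.

Let $\omega_n=T^{-1}U''\phi_n$. By Lemma \ref{airy}, $\|\rho^{-1/2}\omega_n\|_X\lesssim1$. So $\phi_n$ is the sum of $\Da^{-1}\omega_n$, which is bounded in $H^{5/4}$, and of a term tending to zero in $H^1$. Hence a subsequence converges in $H^1_{loc}$ to some $\phi\in H^1$, and
\begin{equation}\label{limit}
\phi\ne0,\qquad\omega=\Da\phi,\qquad(V-i\lambda)\omega+i\eps\omega''=V''\phi .
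\end{equation}
By \eqref{geo}, $V'\lesssim|V-i\lambda|$ if $\lambda>0$. By {\bf(A1)}, $V'\lesssim|V|$ at distance at least one from the zero of $V$, and everywhere if there is no zero.

\emph{Step 2: the case $\eps>0$.} This can only happen in case (ii), with $|j_n|\to\infty$ and $\lambda\ge\gamma\eps>0$. Then $V''/V'$ is a constant $\kappa_0$, so that $V''=\kappa_0^2(V-V_0)$ for some $V_0\in\RR$. The bound on $\omega_n$ gives $|V-i\lambda|^{-1/2}\omega\in H^1$. Let $\chi_N=\chi(\cdot/N)$, where $0\le\chi\in C_c^\infty$ equals one near zero. Testing \eqref{limit} against $\chi_N^2\bar\omega/(V-i\lambda)$ gives $\|\chi_N\omega\|^2\lesssim1+\|\chi_N\omega\|$, so $\omega\in L^2$. We now write \eqref{limit} as
$$(V-V_0)(\omega-\kappa_0^2\phi)+(V_0-i\lambda)\omega+i\eps\omega''=0$$
and test against $\chi_N(\bar\omega-\kappa_0^2\bar\phi)$, the multiplier of Arnold's energy. The first term is real. Taking imaginary parts and letting $N\to\infty$, we find
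$$
\lambda\big(\|\omega\|^2+\kappa_0^2\|\nabla_\alpha\phi\|^2\big)+\eps\big(\|\omega'\|^2+\kappa_0^2\|\nabla_\alpha\phi'\|^2\big)\le0,
$$
which is a contradiction.

\emph{Step 3: if $\eps=0$, then $\omega\in L^2$.} This is clear from \eqref{limit} unless $\lambda=0$ and $V$ has a zero $y_c$. In that case we claim that
\begin{equation}\label{plem}
\omega=V''\phi/(V-i0).
\end{equation}
For $F,g\in C_c^\infty$, \eqref{comm} gives
$$
\partial_\xi(T^{-1}F,g)=(T^{-1}(bF'+a_0F),g)+(T^{-1}F,(bg)')+\eps_n(Q_0T^{-1}F,T^{-1}g).
$$
By Lemma \ref{airy}, this is bounded uniformly at the points $c_n+i\tau$, $0\le\tau\le1$. By holomorphy, $(T^{-1}F,g)$ is then uniformly Lipschitz in $\tau$. For fixed $\tau>0$ it converges to $\int Fg/(V-i\tau)$, because $T^{-1}F-F/(U-c)=-i\eps_nT^{-1}(F/(U-c))''\to0$ in $L^2$. Hence, at $c=c_n$, it converges to $\int Fg/(V-i0)$. Now for $\chi\in C_c^\infty$,
$$
\chi\omega_n=T^{-1}(\chi U''\phi_n)+T^{-1}[T,\chi]\omega_n,\qquad\|[T,\chi]\omega_n\|_{E^*}\le\|\delta^{-1/2}[T,\chi]\omega_n\|\lesssim\eps_n^{1/3},
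$$
and $\chi U''\phi_n\to\chi V''\phi$ in $H^1$. Lemma \ref{airy} and density give \eqref{plem}.

Since $(\omega,\bar\phi)$ is real, \eqref{plem} implies $V''(y_c)\phi(y_c)=0$. Hardy's inequality then gives $\omega\in L^2$.

\emph{Step 4: conclusion when $\eps=0$.} If $j_n$ is bounded, a translate of $\omega$ is an eigenfunction of $L_0$, which is excluded. Otherwise we may assume $|j_n|\to\infty$, and {\bf(A2)} gives $|V'''|\le C|V''|$. So either $V''\equiv0$, in which case $\omega=0$, or $V''$ never vanishes. Consider the second alternative. If $\lambda>0$, the identity $0=\im(\omega,\bar\phi)=\lambda\int V''|\phi|^2|V-i\lambda|^{-2}$ gives $\phi=0$. If $\lambda=0$, then $\phi$ vanishes at the zero of $V$, if there is one, and Lemma \ref{pos} gives $\phi=0$. Each case contradicts \eqref{limit}.
\end{proof}

From now on, $\gamma$ and $\eps$ are as in Proposition \ref{lap}.

\begin{prop}\label{system}
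Let $\sigma_0\ge1$, and let $\alpha$ be stable with $s_\alpha>1+\sigma_0$. For $F,G\in H^{-1}$, the system
\begin{equation}\label{sys}
T\omega-U''\phi=F,\qquad\Da\phi-\omega=G
\end{equation}
has a unique solution in $H^1\times H^1$. If $\eta$ is small and $w$ has order $\sigma$ with $|\sigma+\frac12|\le\sigma_0$, then
\begin{equation}\label{sysest}
\|w\omega\|_X+\|w\rho^{1/2}\phi\|_{H^1}\lesssim\|wF\|_Y+\|w\rho^{1/2}G\|_{H^{-1}} .
\end{equation}
\end{prop}

\begin{proof}
The system is equivalent to $P\phi=-G-T^{-1}F$ and $\omega=T^{-1}(F+U''\phi)$. By Lemma \ref{airy} and \eqref{maps}, it suffices to prove $\|wP^{-1}F\|_{H^1}\lesssim\|wF\|_{H^{-1}}$ for $w=(\rho/d)^\sigma e^\varphi$ and $|\sigma|\le\sigma_0$.

First let $\sigma=0$. We have $e^\varphi T^{-1}e^{-\varphi}-T^{-1}=T^{-1}(T-e^\varphi Te^{-\varphi})e^\varphi T^{-1}e^{-\varphi}$. Formula \eqref{conj} below and Lemma \ref{airy}, with weights of order $-1/2$, show that $\|e^\varphi Pe^{-\varphi}-P\|_{H^1\to H^{-1}}\lesssim\eta$. So the estimate follows from Proposition \ref{lap}.

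Next, Lemma \ref{diff} gives
$$\|(\rho/d)^{\sigma'}e^\varphi(P-P_0)\phi\|_{H^{-1}}\lesssim\|(\rho/d)^{\sigma}e^\varphi\phi\|_{H^1}\qquad\text{if }\sigma'\le\sigma+\tfrac12 .$$
We combine this with Lemma \ref{agmon} and the identities
$$P^{-1}=P_0^{-1}-P_0^{-1}(P-P_0)P^{-1}=P_0^{-1}-P^{-1}(P-P_0)P_0^{-1}.$$
The first allows us to raise $\sigma$, and the second to lower it, by at most $1/2$ within $[-\sigma_0,\sigma_0]$. Finitely many steps cover this interval.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $s=p+q$. We shall prove that for $t>0$
\begin{equation}\label{goal}
\|e^{-itL_\eps}f\|_{H^{-k}}\lesssim e^{\gamma\eps t}\,t^{-p}(\eps t^3)^{-q/2}\|h^{-s}f\|_{H^k}.
\end{equation}
Since $h$ is bounded, we may also use this with $p$, $q$ or both replaced by zero. Together with \eqref{scale}, this gives \eqref{est} for $\nu>0$. The case $\nu=0$ follows, because $L_0$ is bounded on $L^2$ and on $H^2$, so that $e^{-itL_\eps}\to e^{-itL_0}$ strongly.

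By a partition of unity, Schur's test and density, it is enough to take $f\in C_c^\infty(I_j)$ and $g\in C_c^\infty(I_{j'})$ with $\|f\|_{H^k}=\|g\|_{H^k}=1$, and to prove
\begin{equation}\label{goal2}
|(e^{-itL_\eps}f,g)|\lesssim e^{\gamma\eps t}\,t^{-p}(\eps t^3)^{-q/2}\,h_j^{-s}\,\langle j-j'\rangle e^{-\eta|j-j'|/2}.
\end{equation}
We choose
$$\lambda=\gamma\eps+1/t,\qquad\varphi(y)=\tfrac\eta2\min(|y-j|,|j'-j|),\qquad w=\rho^{1/2-s}e^\varphi,\qquad\sigma_0=\max(1,s-1).$$
Then $s_\alpha>1+\sigma_0$, and Proposition \ref{system} applies to all weights of order between $\frac12-s$ and $\frac12$.

\emph{Step 1: an integral in $\xi$.} Let $K=\sum_{l\le k}K_{f^{(l)}}$, $K'=\sum_{l\le k}K_{g^{(l)}}$ and $\tilde h=h+\lambda$. We claim that for every $\theta>0$
\begin{equation}\label{int}
\int_\RR(\tilde h_j/\rho_j)^\theta\,\frac{KK'}{\rho_{j'}}\,d\xi\lesssim\langle j-j'\rangle .
\end{equation}
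We have $|J_j|\approx h_j$ and $\rho_{j'}\ge h_{j'}$, and \eqref{geo} gives $\rho_{j'}\gtrsim h_j$ for $\xi\in J_j$. By Lemma \ref{smooth} and the Cauchy--Schwarz inequality, each of the sets $J_j\setminus J_{j'}$, $J_{j'}\setminus J_j$ and $J_j\cap J_{j'}$ contributes $O(1)$. Elsewhere $KK'\lesssim1$. Since $\rho_j\approx|\xi-U(j)|+\tilde h_j$, rearrangement bounds the rest by a multiple of
$$\int_0^\infty(1+\xi/\tilde h_j)^{-\theta}(\xi+\tilde h_{j'})^{-1}d\xi\lesssim1+|\log(\tilde h_j/\tilde h_{j'})|\lesssim\langle j-j'\rangle .$$

\emph{Step 2: Laplace inversion.} By Proposition \ref{system}, $R=(L_\eps-c)^{-1}$ is holomorphic in $\im c>\gamma\eps$. Since $L_\eps$ is a bounded perturbation of $i\eps\partial_y^2$, the operators $R$ and $T^{-1}$ are $O(|c|^{-1})$ on $L^2$ for large $|c|$ in this half-plane. We can thus move the line of inversion to $\im c=\lambda$, and obtain for $N\ge1$
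\begin{align}
t^N|(e^{-itL_\eps}f,g)|&\lesssim e^{\gamma\eps t}\int|\partial_\xi^N(Rf,g)|\,d\xi,\label{lap1}\\
|(e^{-itL_\eps}f-e^{-it(U+i\eps\partial_y^2)}f,g)|&\lesssim e^{\gamma\eps t}\int|(Rf-T^{-1}f,g)|\,d\xi .\label{lap0}
\end{align}

\emph{Step 3: the case $s=0$.} We may take $k=0$. As $e^{-it(U+i\eps\partial_y^2)}$ is a contraction, it suffices to prove \eqref{goal2} for the difference in \eqref{lap0}. We have $(Rf-T^{-1}f,g)=(U''\phi,T^{-1}g)$ with $\phi=\Da^{-1}Rf$, and $(Rf-T^{-1}f,\phi)$ solves \eqref{sys} with $F=0$ and $G=T^{-1}f$. For small $\theta>0$, the function $w_1=w(\tilde h/\rho)^\theta$ is a weight of order $\frac12-\theta$. Since $|U''|\lesssim\rho(\tilde h/\rho)^\theta$,
$$
\|wU''\phi\|_Y\lesssim\|w_1\rho^{1/2}\phi\|_{H^1}\lesssim\|w_1T^{-1}f\|_X\lesssim(\tilde h_j/\rho_j)^\theta K .
$$
Also $\|w^{-1}T^{-1}g\|_X\lesssim e^{-\eta|j-j'|/2}K'/\rho_{j'}$, and \eqref{int} concludes. We assume $s>0$ from now on.

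\emph{Step 4: commutation with $D$.} If $(\omega,\phi)$ solves \eqref{sys}, then by \eqref{comm} and induction $(D^l\omega,D^l\phi)$ solves \eqref{sys} with right-hand sides of the form
\begin{equation}\label{Dl}
\sum_{m\le l}S^{m-l}D^mF+\sum_{m<l}\big(\eps\mathcal Q^{m-l}D^m\omega+S^{1+m-l}D^m\phi\big),\qquad D^lG+\sum_{m<l}\mathcal Q^{m-l}D^m\phi .
\end{equation}
Here each class stands for one of its elements. The same formula without $\phi$ holds for the equation $T\omega=f$, and $D^mf=\sum_{l\le m}S^{-m}f^{(l)}$. Lemmas \ref{airy} and \ref{smooth} thus give, by induction on $l\le k$,
\begin{equation}\label{free}
\|w_1\rho^lD^lT^{-1}f\|_X\lesssim w_1(j)\rho_j^{-1/2}K
\end{equation}
for every weight $w_1$. The same holds for $g$.

Fix an integer $n\ge\max(1,3q/2)$ and set, with $p/k=0$ if $k=0$,
$$
\tilde\rho=\lambda(\rho/\lambda)^{p/k}\le\rho,\qquad\tilde\delta=\lambda\big(\eps^{1/3}\rho^{2/3}/\lambda\big)^{3q/(2n)}\le\delta .
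$$
Then
\begin{equation}\label{gain}
w\tilde\delta^n\tilde\rho^k=\Lambda\rho^{1/2}e^\varphi,\qquad\Lambda=\lambda^{n+k-p-3q/2}\eps^{q/2}\ge t^{-n-k}\,t^p(\eps t^3)^{q/2}.
\end{equation}
For a norm $Z$, write $\|\omega\|_{Z,w_1}=\sum_{l\le k}\|w_1\tilde\rho^lD^l\omega\|_Z$. For $w_1=w\tilde\delta^m$ with $0\le m\le n$, the weights $w_1\tilde\rho^l$ have order between $\frac12-s$ and $\frac12$. Using \eqref{Dl}, \eqref{maps}, \eqref{sysest} and $\tilde\rho\le\rho$, we obtain by induction on $l$
\begin{equation}\label{high}
\|\omega\|_{X,w_1}+\|\phi\|_{H^1,w_1\rho^{1/2}}\lesssim\|F\|_{Y,w_1}+\|G\|_{H^{-1},w_1\rho^{1/2}} .
\end{equation}

\emph{Step 5: powers of the resolvent.} Let $\omega_m=R^mf$ and $\phi_m=\Da^{-1}\omega_m$. The pair $(\omega_1-T^{-1}f,\phi_1)$ solves \eqref{sys} with $(F,G)=(0,T^{-1}f)$. For $m\ge1$, the pair $(\omega_{m+1},\phi_{m+1})$ solves it with $(F,G)=(\omega_m,0)$. Moreover $\|\omega_m\|_{Y,w\tilde\delta^m}\lesssim\|\omega_m\|_{X,w\tilde\delta^{m-1}}$, because $\tilde\delta\le\delta$. Starting from \eqref{free} and applying \eqref{high} $n+1$ times, we find that $F_*=\omega_n+U''\phi_{n+1}=T\omega_{n+1}$ satisfies
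$$\|F_*\|_{Y,w\tilde\delta^n}\lesssim\rho_j^{-s}K .$$
Now $\partial_\xi^n(Rf,g)=n!\,(F_*,T^{-1}g)$. We differentiate $k$ more times, using the rule $\partial_\xi(F,G)=(DF,G)+(F,DG)+(F,b'G)$ with $b'=\partial_yb\in S^{-1}$. By \eqref{free} for $g$ and \eqref{gain},
$$
|\partial_\xi^{n+k}(Rf,g)|\lesssim\|F_*\|_{Y,w\tilde\delta^n}\sum_{l\le k}\big\|(w\tilde\delta^n\tilde\rho^k)^{-1}\rho^lD^lT^{-1}g\big\|_X\lesssim\frac{e^{-\eta|j-j'|/2}}{\Lambda}\,\frac{KK'}{\rho_j^s\,\rho_{j'}} .
$$
Since $\rho_j^{-s}\le h_j^{-s}(\tilde h_j/\rho_j)^s$, the estimate \eqref{goal2} follows from \eqref{lap1}, \eqref{int} and \eqref{gain}. \qed

\section{Proof of the optimality results}\label{opt}

\subsection{Proof of Theorem \ref{sharp}}
We take $\alpha\ge1$. Replacing $U$ by $-U(-y)$ if necessary, we may assume $h'/h\to-\kappa$ at $+\infty$. Then $(U_+-U)/h\to1/\kappa$ and $U''/(U-U_+)\to\kappa^2$. Set $\mu=\sqrt{\alpha^2+\kappa^2}$, so that $s_\alpha=1+\mu/\kappa$. The Poincar\'e--Perron theorem states that an equation $\phi''=(\mu^2+o(1))\phi$ has a solution with $\phi'/\phi\to-\mu$ at $+\infty$. On some half-line $[y_0,\infty)$ we thus have a function $\phi_*>0$ with
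$$(U-U_+)\Da\phi_*=U''\phi_*,\qquad\phi_*'/\phi_*\to-\mu,\qquad|\phi_*^{(l)}|\lesssim\phi_* .$$

\emph{Step 1: the data.} Let $s=p+q$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For a sequence $y_n\to\infty$, put $\chi_n=\chi((y-y_n)/n)$ in case (i) and $\chi_n=\chi(y-y_0-2)$ in case (ii). Set $h_n=h(y_n)$, $\psi_n=\chi_n\phi_*/\phi_*(y_n)$ and
$$f_n=(L_0-U_+)\Da\psi_n=(U-U_+)(\chi_n''\phi_*+2\chi_n'\phi_*')/\phi_*(y_n)\in C_c^\infty .$$
We claim that
\begin{equation}\label{small}
h_n^{s-1}\|h^{-s}f_n\|_{H^k}\to0 .
\end{equation}
In case (i), take $y_n\ge y_0+2n$ so large that $h/h_n\approx e^{-\kappa(y-y_n)}$ and $\phi_*/\phi_*(y_n)\approx e^{-\mu(y-y_n)}$ on $[y_n-2n,y_n]$. As $(s-1)\kappa\ge\mu$, the quantity in \eqref{small} is
$$\lesssim n^{-1}\|e^{((s-1)\kappa-\mu)y}\|_{L^2(-2n,-n)}\le n^{-1/2}.$$
In case (ii), $f_n=f/\phi_*(y_n)$ for a fixed $f$, and the quantity is $\exp(-((s-1)\kappa-\mu+o(1))y_n)$, with $(s-1)\kappa>\mu$.

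Suppose, for contradiction, that \eqref{est} holds for the data $f_n$ with a fixed constant. Let $\eps=\eps_*h_n$, where $\eps_*=0$ if $q=0$ and $\eps_*=1$ otherwise. Define
$$\Phi_n(\zeta)=\Da^{-1}(L_\eps-U_+-h_n\zeta)^{-1}f_n,\qquad\im\zeta>\Gamma,$$
where $\Gamma$ exceeds both $\gamma$ and the constant $\gamma$ of Proposition \ref{lap}(i). For an integer $N>p+3q/2$, the Laplace transform and the change of variable $\tau=h_nt$ give
\begin{equation}\label{van}
\|\partial_\zeta^N\Phi_n\|_{H^{-k}}\lesssim h_n^{s-1}\|h^{-s}f_n\|_{H^k}\int_0^\infty\tau^{N-p-3q/2}e^{-(\Gamma-\gamma)\tau}d\tau\longrightarrow0 .
\end{equation}

\emph{Step 2: a nonzero limit.} By the definition of $f_n$,
$$\Phi_n=\psi_n+\Psi_n,\qquad\Psi_n=\Da^{-1}(L_\eps-U_+-h_n\zeta)^{-1}\big[h_n(\zeta-i\eps_*\partial_y^2)\Da\psi_n\big].$$
Choose $\sigma\ge1$ with $\mu/\kappa-1<\sigma<\mu/\kappa$. Proposition \ref{system} gives $\|\rho^{-\sigma}\Da^{-1}RF\|_{H^1}\lesssim\|\rho^{-\sigma-1}F\|_{H^1}$. This persists at $\eps=0$, since the resolvents are Laplace transforms of strongly convergent semigroups satisfying \eqref{goal}. On $[y_0,\infty)$ we have $\rho\approx h+h_n$, locally uniformly in $\zeta$. Since $(\sigma+1)\kappa>\mu$,
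$$
\|(1+h/h_n)^{-\sigma}\Psi_n\|_{H^1(y_0,\infty)}\lesssim\|(1+h/h_n)^{-\sigma-1}\phi_*/\phi_*(y_n)\|_{L^2(y_0,\infty)}\lesssim1 .
$$
Translate $y_n$ to the origin. By Montel's theorem, a subsequence of $\Phi_n$ converges in $L^2_{loc}$, locally uniformly in $\zeta$, to a holomorphic family
$$\Phi=e^{-\mu y}+\Psi,\qquad(1+e^{-\kappa y})^{-\sigma}\Psi\in L^2 .$$
Thus $\Phi\in L^2(0,\infty)$, and $\Phi\ne0$ because $\sigma\kappa<\mu$. The supports of $f_n$ escape to $-\infty$, so
\begin{equation}\label{model}
\zeta\Da\Phi=-\kappa^{-1}e^{-\kappa y}(\partial_y^2-\mu^2)\Phi+i\eps_*\partial_y^2\Da\Phi .
\end{equation}

\emph{Step 3: the contradiction.} By \eqref{van}, $\Phi$ is a polynomial in $\zeta$. Write $\Phi=\sum_{m=0}^M\zeta^{M-m}g_m$, with $g_m\in L^2(0,\infty)$ and $g_0\ne0$, and put $g_{M+1}=0$. Then \eqref{model} reads
$$\Da g_0=0,\qquad\Da g_{m+1}=-\kappa^{-1}e^{-\kappa y}(\partial_y^2-\mu^2)g_m+i\eps_*\partial_y^2\Da g_m\quad(0\le m\le M).$$
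By induction, $g_m$ is a linear combination of the functions $e^{-(\alpha+l\kappa)y}$, $0\le l\le m$. The coefficient with $l=m$ never vanishes, because $\alpha<\mu<\alpha+\kappa$ implies $\alpha+m\kappa\ne\mu$ for every $m$. This contradicts $g_{M+1}=0$. \qed

\subsection{Proof of Theorem \ref{counter}}
We use the following case of \cite[Theorem 1.1]{GGN}. For the profile $1-e^{-y}$ on $y>0$, there are a positive wave number and a Reynolds number at which the Orr--Sommerfeld equation has a nonzero decaying solution with $\phi(0)=\phi'(0)=0$ and with wave speed in the open upper half-plane. After rescaling, we obtain $a,\eps>0$ and $c_0$ with $\im c_0>\eps$ such that, for $V=(1-e^{-ay})/a$, the equation
\begin{equation}\label{OS}
(V-c+i\eps\partial_y^2)\omega=V''\phi,\qquad\omega=\Delta_1\phi,
\end{equation}
has such a solution at $c=c_0$.

\emph{Step 1: removing the wall.} For $\im c>0$, the limit of \eqref{OS} at $+\infty$ has two characteristic roots on each side of the imaginary axis. The data $(\phi,\phi',\omega,\omega')(0^+)$ of decaying solutions therefore form a plane $\Pi(c)\subset\mathbb C^4$, holomorphic in $c$. It meets $\Pi_0=\{\phi=\phi'=0\}$ nontrivially at $c_0$. It does not for large $\im c$, as one sees by testing against $\bar\phi$. So $c_0$ is an isolated zero of the determinant of the two planes.

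Extend $V$ by $V=Ky$ for $y<0$, and set $\ell=(\eps/K)^{1/3}$. On $y<0$, two decaying solutions are $\phi=e^y$ and
$$\omega=\operatorname{Ai}\big(e^{5i\pi/6}(y-c/K)/\ell\big),\qquad\phi=\int_{-\infty}^y\sinh(y-z)\omega(z)\,dz .$$
At $y=0$, \eqref{OS} imposes the continuity of $\phi,\phi',\omega$ and the jump $i\eps[\omega']=(1-K)\phi(0)$. As $K\to\infty$, the data of these two solutions at $0^+$ are thus
$$\big(1,\,1,\,0,\,i(K-1)/\eps\big),\qquad\big(O(\ell^2),\,O(\ell),\,\operatorname{Ai}(0)+o(1),\,O(\ell^{-1})\big).$$
Since $K/\eps=\ell^{-3}$, their span tends to $\Pi_0$, locally uniformly in $c$. By Hurwitz's theorem, we can fix $K>1$ such that \eqref{OS} has a nonzero decaying solution on $\RR$ with $\im c>\eps$.

\emph{Step 2: smoothing.} Let $G_\theta=(2\theta)^{-1}\cosh^{-2}(y/\theta)$ and $V_\theta=V*G_\theta$. Equation \eqref{OS} says that $\omega$ is a fixed point of $(V-c+i\eps\partial_y^2)^{-1}V''\Delta_1^{-1}$. For $\im c>0$, the inverse maps $H^{-1}$ to $H^1$, with a bound independent of the real potential, and $V''\Delta_1^{-1}:L^2\to H^{-1}$ is compact. We thus have a holomorphic family of compact operators on $L^2$, small for large $\im c$. Since $V_\theta-V\to0$ in $H^1$, the family associated with $V_\theta$ converges to it in norm, locally uniformly in $c$. Isolated characteristic values of such families persist under these perturbations \cite{GS}. Hence, for small $\theta$, \eqref{OS} with $V_\theta$ in place of $V$ has a solution $0\ne\phi\in H^3$ at some $c_1$ with $\im c_1>\eps$.

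\emph{Step 3: the profile.} Let $y_1$ be large and $y_{n+1}=y_n+2n$. Let $g$ be the even function with $g=1$ on $[0,y_1)$ and
$$g(y)=g_ne^{-a\min(y-y_n,n)}\quad\text{on }[y_n,y_{n+1}),\qquad g_n=g(y_n^-)/K .$$
It is integrable and nonincreasing on $[0,\infty)$, and $g(y)\le Ce^{C|y-z|}g(z)$ with $C=C(K,a)$. Fix $\theta<2/C$ as in Step 2, and define $U$ by $U(0)=0$ and $U'=g*G_\theta$. By dominated convergence,
\begin{equation}\label{copies}
\big(U(y_n+\cdot)-U(y_n)\big)/g_n\to V_\theta-V_\theta(0)\quad\text{in }C^\infty_{loc}.
\end{equation}
Since $|G_\theta^{(j)}|\lesssim G_\theta$, {\bf(A1)} holds. For $y>0$,
$$U''(y)=\int_0^\infty\big(G_\theta(y-z)-G_\theta(y+z)\big)\,dg(z)<0 .$$
For $y,z\ge1$ we have $G_\theta(y+z)\le\cosh^{-2}(2/\theta)\,G_\theta(y-z)$. So $|U'''|\lesssim|U''|$ for $|y|\ge1$, which gives {\bf(A2)}. The function $m^2=-U''/U$ is positive, and $\sup m^2\to0$ as $y_1\to\infty$. Indeed, on $|y|\le y_1/2$ we have $U'\ge1/2$ and $U'''$ is exponentially small, while elsewhere $|U|\ge y_1/4$ and $|U''|\lesssim1$. For large $y_1$, every $\alpha$ is thus stable by Lemma \ref{class}(ii).

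\emph{Step 4: conclusion.} Choose $M>0$ with $(1+M)\eps<\im c_1$, and suppose that the bound in the theorem holds. By \eqref{scale}, $\|(L_\nu-c)^{-1}\|\le C(\im c-(1+M)\nu)^{-1}$ for $\im c>(1+M)\nu$. Take $\nu=\eps g_n$ and $c=U(y_n)+g_n(c_1-V_\theta(0))$. By \eqref{copies},
$$\|\Delta_1\psi\|\lesssim\|(V_\theta-c_1+i\eps\partial_y^2)\Delta_1\psi-V_\theta''\psi\|\qquad\text{for all }\psi\in C_c^\infty .$$
Let $\psi=\chi(\cdot/N)\phi$, where $\phi$ comes from Step 2 and $\chi\in C_c^\infty$ equals one near zero. Since $|V_\theta|\lesssim\langle y\rangle$ and $\phi\in H^3$, the right-hand side tends to zero as $N\to\infty$. The left-hand side does not, which is a contradiction. \qed

\section{Technical lemmas}\label{tech}

\subsection{Proof of Lemma \ref{airy}}
\emph{Step 1: $T^{-1}$ maps $E^*$ to $E$.} We use a regularized sign of $u$ as a multiplier, as in \cite{CLWZ}. Let $T\omega=F$ and $N=\|F\|_{E^*}\|\omega\|_E$. The imaginary part of $(T\omega,\bar\omega)$ gives
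$$\lambda\|\omega\|^2+\eps\|\omega'\|^2\le N .$$
Let $\chi=u(u^2+\delta^2)^{-1/2}$. Then $\chi'=h\delta^2(u^2+\delta^2)^{-3/2}+O(1)$, and $\eps\chi'^2\lesssim\delta$ by \eqref{sizes}. Hence $\|\chi\omega\|_E\lesssim\|\omega\|_E$, and the real part of $(T\omega,\chi\bar\omega)$ gives
$$\int_{|u|\ge\delta}\delta|\omega|^2\lesssim\int u\chi|\omega|^2\lesssim N+N^{1/2}\|\omega\|_E .$$
Where $|u|\le\delta$, we have $\rho\le2\delta+h$, so $\delta\lesssim\lambda+\eps^{1/3}h^{2/3}$ by Young's inequality. On this set, therefore,
$$\delta\lesssim\lambda+(\eps/\delta)^{1/2}h\lesssim\lambda+(\eps\delta)^{1/2}(\chi'+C),$$
where $C$ is such that $\chi'+C\ge0$ on $\RR$. An integration by parts gives
$$\int(\eps\delta)^{1/2}(\chi'+C)|\omega|^2\lesssim\eps^{1/2}\|\omega\|_{H^1}\|\delta^{1/2}\omega\|\lesssim N^{1/2}\|\omega\|_E .$$
Altogether $\|\omega\|_E^2\lesssim N+N^{1/2}\|\omega\|_E$, whence $\|\omega\|_E\lesssim\|F\|_{E^*}$.

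\emph{Step 2: a local parametrix.} Let $G$ be supported in $I_j$, with $\|G\|_{H^{3/4}}=1$. Let $\tilde G$ be its mollification at the scale $\ell=\min(1,(\eps/\rho_j)^{1/3})$, supported in $I=[j-2,j+2]$. Then
$$\delta_j\ge\ell\rho_j,\qquad\eps\approx\ell^3\rho_j,\qquad\ell^{-1/2}\|G-\tilde G\|+\ell^{1/2}\|\tilde G'\|+\|\tilde G\|_{C^{1/4}}\lesssim1 .$$
Set $z=u-i\delta_j$ and $\omega_j=\rho_j^{1/2}\tilde G/z$. Since $\rho\lesssim|z|+h$ on $I$,
$$\int_I\frac{\rho_j\delta_j}{|z|^2}\,dy\lesssim1+\int_\RR\frac{\delta_j\,du}{u^2+\delta_j^2}\lesssim1 .$$
Together with $\eps\rho_j\delta_j^{-2}\lesssim\ell$ and $\eps\rho_j^3|z|^{-4}\le\rho_j\delta_j|z|^{-2}$, this gives $\|\omega_j\|_E\lesssim1$. It follows that
$$T\omega_j-\rho_j^{1/2}G=\rho_j^{1/2}(\tilde G-G)+i(\delta_j-\lambda)\omega_j+i\eps\omega_j''$$
is bounded in $E^*$.

We also have $\|\rho^{1/2}\omega_j\|_{H^{-3/4}}\lesssim1$. Since $H^{3/4}\subset C^{1/4}$, it suffices to check that $|\int\rho_jg/z|\lesssim\|g\|_{C^{1/4}}$ for $g$ supported in $I$. If $\lambda\ge h_j$ or $\xi\notin J_j$, this is clear because $|z|\gtrsim\rho_j$ on $I$. Otherwise $\rho_j\approx h_j$, and $u(y_c)=0$ for some $|y_c-j|\le3$. Write $\rho_jg=hg_1$ and integrate over $[y_c-6,y_c+6]$. There $|z|\gtrsim h_j|y-y_c|$, which controls $\int h(g_1-g_1(y_c))/z$. Finally $\int h/z=[\log z]$ is bounded, because $|z|\approx h_j$ at both ends.

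\emph{Step 3: summation.} Let $F\in\rho^{1/2}H^{3/4}$. We decompose it with a partition of unity subordinate to the $I_j$ and apply Step 2. The supports have bounded overlap, so we obtain
$$T^{-1}F=\omega^a+T^{-1}F_1,\qquad\|\omega^a\|_X+\|F_1\|_{E^*}\lesssim\|\rho^{-1/2}F\|_{H^{3/4}} .$$
By Step 1 and \eqref{Y}, $T^{-1}$ maps $Y$ to $E$. By symmetry it maps $E^*$ to $X$. The same decomposition now shows that it maps $Y$ to $X$.

\emph{Step 4: weights.} We replace $w$ by the comparable function $(\rho+A\eps)^\sigma e^\varphi$, with $A$ large. For $\beta=w'/w$,
\begin{equation}\label{conj}
\big((w\partial_y^2w^{-1}-\partial_y^2)f,g\big)=\int\beta(fg'-f'g)+\beta^2fg .
\end{equation}
Hence $\|wTw^{-1}-T\|_{E\to E^*}\lesssim\theta+\theta^2$, where
$$\theta=\sup\,(\eps/\delta)^{1/2}|\beta|\lesssim\eta+|\sigma|\sup\frac{\eps^{1/3}\rho^{2/3}}{\rho+A\eps}\le\eta+|\sigma|A^{-1/3}.$$
For small $\eta$ and large $A$, a Neumann series concludes the proof. \qed

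\subsection{Proof of Lemma \ref{smooth}}
We may assume that $a$ is supported in $I=[j-2,j+2]$. Let $\chi$ be a cutoff equal to one on $I$ and supported in $[j-3,j+3]$. From $T^{-1}(af)=aT^{-1}f-T^{-1}[T,a]T^{-1}f$ and Lemma \ref{airy}, we get
\begin{equation}\label{loc}
\|wT^{-1}(af)\|_X\lesssim w(j)\|\chi T^{-1}f\|_X .
\end{equation}
This proves the first estimate.

If $\xi\notin J_j$ or $\lambda\ge h_j$, then $|U-c|\gtrsim\rho_j$ on $I$. Let $T\omega=F$, and test against $\rho_j\chi_1\bar\omega/(U-c)$, where $\chi_1\ge0$ is a cutoff supported in $I$ and equal to one on $I_j$. We find
$$\rho_j\|\omega\|_{L^2(I_j)}^2\lesssim\|F\|_Y\|\omega\|_X+\|\omega\|_E^2\lesssim\|F\|_Y^2 .$$
By duality, $K_f\lesssim\|f\|$. This proves the second estimate, and the third when $\lambda\ge h_j$.

Let now $\lambda<h_j$. We follow Kato's argument \cite{Kato}. Let $X_0$ be the Hilbert space $X$ at $\xi=U(j)$, and let $B\omega=\chi\omega\in X_0$. Then $\|B\omega\|_{X_0}\lesssim\|\omega\|_X$ for all $\xi$, and $\|B\omega\|_{X_0}\approx\|\chi\omega\|_X$ for $\xi\in J_j$. By Lemma \ref{airy}, $BT^{-1}B^*$ is bounded on $X_0$, uniformly in $\xi$.

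We have $T^{-1}=i\int_0^\infty e^{i\xi t}S(t)\,dt$, where $S(t)=e^{-it(U-i\lambda+i\eps\partial_y^2)}$ is a contraction semigroup. For $g\in C_c^\infty((0,\infty);X_0)$, put $z(t)=\int_t^\infty S(\tau-t)^*B^*g(\tau)\,d\tau$. The energy inequality and Plancherel's theorem give
$$\|z(0)\|^2\le2\int_0^\infty\|Bz\|_{X_0}\|g\|_{X_0}\,dt\lesssim\int_0^\infty\|g\|_{X_0}^2dt .$$
By duality, $\int_0^\infty\|BS(t)f\|_{X_0}^2dt\lesssim\|f\|^2$, and so $\int\|BT^{-1}f\|_{X_0}^2d\xi\lesssim\|f\|^2$. On $J_j$ we have $\rho_j\approx h_j$, and $\|T^{-1}f\|_X\lesssim\|BT^{-1}f\|_{X_0}$ by \eqref{loc}. The third estimate follows. \qed

\subsection{Absence of eigenvalues}
We end with a classical positivity property of the Rayleigh equation.

\begin{lem}\label{pos}
Let $V$ satisfy {\bf(A1)}, without being necessarily bounded. Let $\phi\in H^2$ solve $V\Da\phi=V''\phi$ and vanish at the zero of $V$, if there is one. Then $\phi=0$.
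\end{lem}

\begin{proof}
The function $\beta=V'/V$ is bounded away from the zero of $V$. By Hardy's inequality $\beta\phi\in L^2$, and $\beta|\phi|^2\to0$ at this zero. Since $V''/V=\beta'+\beta^2$, testing against $\bar\phi/V$ gives $\|\phi'-\beta\phi\|^2+\alpha^2\|\phi\|^2=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{class}]
(i) A bounded increasing function has an inflection point, and $U$ vanishes there. Hence $U_-<0<U_+$ and $U'$ is bounded. By induction, $|U^{(j)}|\lesssim m^2$ for $j\ge2$. For large $y$ we have $m^2\lesssim|U''|$ and $U'(y)\ge\int_y^{y+1}m^2U\gtrsim m^2(y)$, and likewise at $-\infty$. This gives {\bf(A1)}--{\bf(A2)}.

(ii) Let $0\ne\omega=\Da\phi\in L^2$ solve $(U-c)\omega=U''\phi$. By assumption, $\|m\phi\|<\|\nabla_\alpha\phi\|$. If $c$ is real, Lemma \ref{pos} gives a point $y_c$ with $U(y_c)=c$ and $\phi(y_c)\ne0$. As $\omega\in L^2$, this forces $U''(y_c)=0$, so $c=0$. Then $\omega=-m^2\phi$ and $\|m\phi\|=\|\nabla_\alpha\phi\|$, which is impossible. If $c$ is not real, then $\omega/m\in L^2$ and $U(\omega+m^2\phi)=c\omega$. Hence
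$$\int U\,\frac{|\omega+m^2\phi|^2}{m^2}=c\,\big(\|\omega/m\|^2-\|\nabla_\alpha\phi\|^2\big).$$
The bracket is positive, since $\|\nabla_\alpha\phi\|^2\le\|\omega/m\|\|m\phi\|$. So $c$ is real, a contradiction.
\end{proof}

\end{document}
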